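\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Wkl}[1]{\mathcal{W}_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\title{Mengerian digraphs: characterization of the acyclic case and recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal digraph is a digraph $D$ together with a function $\lambda$ that gives each arc a time, and a path is temporal if the times along it never decrease. We call $D$ Mengerian if, for every $\lambda$ and all vertices $s,t$, the maximum number of internally disjoint temporal $s,t$-paths equals the minimum number of vertices needed to destroy all such paths. The undirected graphs with this property were determined by Kempe, Kleinberg and Kumar in the simple case and by Ibiapina and Silva in general. They are described by three forbidden structures and can be recognized in polynomial time.

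We show that digraphs behave differently in both respects. We characterize the acyclic Mengerian digraphs by an explicit infinite family of forbidden subdivisions, all of them minimal. These digraphs satisfy Menger's Theorem even under arbitrary forbidden transitions. We also settle the recognition problem: it is solvable in polynomial time for acyclic digraphs and is coNP-complete in general.
\end{abstract}

\section{Introduction}

In a timetable or a record of messages, a connection can be used only at a given moment, and usually in only one direction. Temporal graphs and digraphs model such networks; see the survey~\cite{M16}. A route in them must use its connections in chronological order, and this requirement breaks several classical min-max theorems. The best known case is the following.

\begin{theorem}[Menger~\cite{Menger}]\label{thm:menger}
Let $X,Y$ be sets of vertices of a digraph. The maximum number of vertex disjoint paths from $X$ to $Y$ equals the minimum size of a set of vertices meeting all such paths.
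\end{theorem}

Berman~\cite{B96} showed that the edge version of this theorem remains true for temporal paths, while the vertex version does not. Kempe, Kleinberg and Kumar~\cite{KKK} called an undirected graph \emph{Mengerian} if the vertex version holds for every choice of times. They proved that a simple graph is Mengerian exactly when it contains no subdivision of the gem. Ibiapina and Silva~\cite{IS} allowed parallel edges, found two further forbidden structures, and gave a polynomial recognition algorithm.

Neither paper characterizes digraphs. An acyclic orientation of the gem is known to violate the vertex version~\cite{ILMS}, but as far as we know both characterization and recognition have remained open, even for acyclic digraphs. The undirected proofs rely on the restricted structure of graphs with no subdivided gem, and no such restriction is available here. For instance, every digraph in which each vertex has in-degree or out-degree at most one is Mengerian (see Proposition~\ref{prop:berman}), and its underlying graph can contain a subdivision of any given graph. We solve the characterization problem for acyclic digraphs and determine the complexity of recognition for all digraphs.

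\paragraph{Our Results.}
A \emph{time-function} of a digraph $D$ assigns a positive integer $\lambda(e)$ to each arc $e$; parallel arcs are allowed. A directed path is \emph{temporal} if its times are non-decreasing. For distinct vertices $s,t$, let $p(s,t)$ be the maximum number of internally vertex disjoint temporal $s,t$-paths. Let $c(s,t)$ be the minimum size of a subset of $V(D)\setminus\{s,t\}$ meeting all temporal $s,t$-paths. Arcs from $s$ to $t$ are ignored in both definitions. We say that $D$ is \emph{Mengerian} if $p(s,t)=c(s,t)$ for all $\lambda$, $s$ and $t$.\footnote{One may instead consider only non-adjacent pairs $s,t$, which makes every tournament Mengerian vacuously. Our proofs treat each pair separately, so they also cover that convention: one forbids only the subdivisions whose terminals are non-adjacent in $D$.}

For $k\ge1$ and $\ell\ge0$, the digraph $\Wkl{k,\ell}$ has vertices $s$, $t$, $x_1,\dots,x_k$, $y_1,\dots,y_k$, $w_0,\dots,w_\ell$ and the following arcs (see Figure~\ref{fig:W}):
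\begin{itemize}
\item $sy_i$, $y_ix_i$ and $x_it$ for $1\le i\le k$, and $y_ix_{i+1}$ for $1\le i<k$;
\item $sw_0$, $y_kw_0$, $w_\ell x_1$ and $w_\ell t$;
\item two parallel arcs from $w_{i-1}$ to $w_i$ for $1\le i\le\ell$.
\end{itemize}
The vertices $w_0,\dots,w_\ell$ and the parallel arcs form the \emph{chain}, which is a single vertex when $\ell=0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,scale=0.9,
  v/.style={circle,draw,thin,inner sep=1pt,minimum size=17pt}]
\begin{scope}[yshift=0.2cm]
\node[v] (s) at (0,0) {$s$};
\node[v] (y) at (1.2,1.4) {$y_1$};
\node[v] (x) at (3.2,1.4) {$x_1$};
\node[v] (w) at (2.2,0) {$w_0$};
\node[v] (t) at (4.4,0) {$t$};
\foreach \u/\z in {s/y,y/x,y/w,w/t} \draw[->] (\u)--(\z);
\foreach \u/\z in {s/w,w/x,x/t} \draw[->,dashed] (\u)--(\z);
\end{scope}
\begin{scope}[xshift=6.2cm]
\node[v] (s) at (0,0.9) {$s$};
\node[v] (t) at (5.4,0.9) {$t$};
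\node[v] (w0) at (1.8,-0.4) {$w_0$};
\node[v] (w1) at (3.6,-0.4) {$w_1$};
\node[v] (y2) at (1.8,0.9) {$y_2$};
\node[v] (x1) at (3.6,0.9) {$x_1$};
\node[v] (y1) at (1.8,2.2) {$y_1$};
\node[v] (x2) at (3.6,2.2) {$x_2$};
\foreach \u/\z in {s/y1,s/y2,y1/x1,y1/x2,y2/x2,y2/w0,w1/t} \draw[->] (\u)--(\z);
\foreach \u/\z in {s/w0,w1/x1,x1/t,x2/t} \draw[->,dashed] (\u)--(\z);
\draw[->] (w0) to[bend left=20] (w1);
\draw[->,dashed] (w0) to[bend right=20] (w1);
\end{scope}
\end{tikzpicture}
\caption{The digraphs $\Wkl{1,0}$ and $\Wkl{2,1}$. Giving time~1 to the solid arcs and time~2 to the dashed arcs makes $p(s,t)<c(s,t)$.}
\label{fig:W}
\end{figure}

An \emph{obstruction} is a subdivision of some $\Wkl{k,\ell}$. Its \emph{terminals} are $s$ and $t$, which are its only source and its only sink.

\begin{theorem}\label{thm:main}
An acyclic digraph is Mengerian if and only if it contains no subdivision of $\Wkl{k,\ell}$ for any $k\ge1$ and $\ell\ge0$.
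\end{theorem}

No member of this family can be omitted (Proposition~\ref{prop:minimal}). The underlying graph of $\Wkl{1,0}$ is the gem, and that of $\Wkl{1,1}$ is the graph $\mathcal F_2$ of~\cite{IS}. The members with $k\ge2$ have no counterpart in the undirected list.

We prove sufficiency in a stronger form. A \emph{transition system} is a set $T$ of pairs $(e,f)$ of arcs such that the head of $e$ is the tail of $f$. A walk is \emph{compatible} with $T$ if all its pairs of consecutive arcs belong to $T$. Define $p_T(s,t)$ and $c_T(s,t)$ as before, with compatible paths in place of temporal ones. Special cases include temporal paths, strict temporal paths, temporal paths with bounded waiting times, and properly colored paths.

\begin{theorem}\label{thm:trans}
Let $s,t$ be distinct vertices of an acyclic digraph $D$. If $D$ contains no obstruction with terminals $s,t$, then $p_T(s,t)=c_T(s,t)$ for every transition system $T$.
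\end{theorem}

Our last result concerns recognition.

\begin{theorem}\label{thm:recog}
One can decide in time $O(mn^3)$ whether an acyclic digraph with $n$ vertices and $m$ arcs is Mengerian. For general digraphs the problem is coNP-complete, even if the digraph is simple and only one of its vertices has both in-degree and out-degree greater than one.
\end{theorem}

\paragraph{Related works and remarks.}
The starting point of our proof is an idea of Ibiapina and Silva~\cite{IS}. By Berman's theorem, a failure of the vertex version produces two edge disjoint paths that meet. They follow these paths along a chain of parallel edges, treat the chain as a single vertex, and look for a gem around it. We treat the whole region between two vertices lying on the same $s,t$-paths in that way, and look for an alternating connection between its two sides. When no such connection exists, an induction across the two sides replaces the decomposition theorem of~\cite{KKK}.

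Deciding whether $p(s,t)\ge2$ is NP-complete in temporal digraphs~\cite{B96}, whereas any fixed number of disjoint temporal paths can be found in polynomial time in acyclic ones~\cite{KKK}. The complexity of computing temporal cuts is studied in~\cite{KKK,ZFMN}. Other notions of disjointness, with their own versions of Menger's Theorem, appear in~\cite{ILMS,IS23,MMS}. For forbidden transitions we refer to~\cite{BLOPS}. Gutin et al.~\cite{GJSWY} prove a version of Menger's Theorem for properly colored paths under an acyclicity condition on the coloring; in Theorem~\ref{thm:trans} the condition is on the digraph alone.

We do not obtain a list of forbidden structures for digraphs with cycles, and the list of Theorem~\ref{thm:main} is not enough for them. Give time~1 to arcs $sy,yx,yw',w'w,wt$ and time~2 to arcs $sw,ww',w'x,xt$. This is an orientation of the graph $\mathcal F_1$ of~\cite{IS}. Every temporal $s,t$-path contains two of $x,y,w'$, and no vertex other than $s,t$ lies on all of them, so $p(s,t)<c(s,t)$. An acyclic subdigraph omits $ww'$ or $w'w$. It then has no vertex of in-degree and out-degree two, so it is not an obstruction.

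\begin{problem}
Determine the minimal non-Mengerian digraphs that contain a directed cycle.
\end{problem}

Section~\ref{sec:defs} fixes the notation. Necessity in Theorem~\ref{thm:main} is proved in Section~\ref{sec:nec}. Section~\ref{sec:suf} proves Theorem~\ref{thm:trans}, and with it sufficiency. Theorem~\ref{thm:recog} is proved in Section~\ref{sec:recog}.

\section{Basic Definitions and Terminology}\label{sec:defs}

Digraphs are finite and have no loops. We write $V(D)$ and $E(D)$ for the sets of vertices and arcs, and $D[U]$ for the subdigraph induced by $U$. Paths and walks are directed unless we call them \emph{undirected}, and a path may consist of one vertex. \emph{Components} are those of the underlying graph. A vertex $u$ \emph{reaches} $v$ if there is a $u,v$-path. A \emph{subdivision} of a digraph is obtained by replacing its arcs with internally disjoint paths that have the same ends and direction. We often use that, in an acyclic digraph, every walk is a path.

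Once terminals $s,t$ are fixed, the other vertices are called \emph{inner}. We then discard the arcs from $s$ to $t$, the arcs entering $s$ and the arcs leaving $t$. This changes none of our parameters. Note that $p_T(s,t)\le c_T(s,t)$ always holds. A time-function $\lambda$ defines the transition system $T_\lambda$ of all consecutive pairs $(e,f)$ with $\lambda(e)\le\lambda(f)$.

The next proposition is Berman's theorem~\cite{B96} in the form we need.

\begin{proposition}\label{prop:berman}
Suppose that $D$ is acyclic, or that $T=T_\lambda$ for a time-function $\lambda$. Then the maximum number of arc disjoint compatible $s,t$-paths equals the minimum number of arcs meeting all compatible $s,t$-paths. This number is at least $c_T(s,t)$.
\end{proposition}

\begin{proof}
Let $L$ be the digraph with vertex set $E(D)$ and arc set $T$. Let $X$ be the set of arcs leaving $s$, and $Y$ the set of arcs entering $t$. The paths of $L$ from $X$ to $Y$ are the compatible $s,t$-walks of $D$ with no repeated arc. Each such walk contains a compatible $s,t$-path. Indeed, it is already a path if $D$ is acyclic, and deleting a closed subwalk from a temporal walk leaves a temporal walk. Theorem~\ref{thm:menger} applied to $L$ gives the equality. For the last assertion, replace each arc of a minimum arc cut with an inner end of that arc.
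\end{proof}

\section{Proof of necessity of Theorem~\ref{thm:main}}\label{sec:nec}

We first give a bad time-function on each obstruction, and then extend it to any digraph containing that obstruction. The larger digraph need not be acyclic.

\begin{lemma}\label{lem:bad}
Every obstruction with terminals $s,t$ has a time-function for which $p(s,t)<c(s,t)$.
\end{lemma}

\begin{proof}
In $\Wkl{k,\ell}$, give time~2 to $sw_0$, to $w_\ell x_1$, to all arcs $x_it$, and to one arc of each parallel pair. Give time~1 to all other arcs. In a subdivision, each arc inherits the time of the arc it comes from. We describe paths by their original vertices.

Consider the $2k+1$ vertices $w_0,x_1,\dots,x_k,y_1,\dots,y_k$. A path that starts with $sy_i$ continues to $w_0$ or to some $x_j$. A temporal path that starts with $sw_0$ cannot use $w_\ell t$, so it contains $x_1$. Hence every temporal $s,t$-path contains at least two of these vertices, and $p(s,t)\le k$.

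Now take the $2k-1$ paths of the form $(s,y_i,x_j,t)$, the path $(s,y_k,w_0,\dots,w_\ell,t)$ using time~1 only, and the path $(s,w_0,\dots,w_\ell,x_1,t)$ using time~2 only. These $2k+1$ paths are temporal, and each inner vertex lies on at most two of them. Therefore $c(s,t)\ge k+1$.
\end{proof}

The extension is the one used for undirected graphs in~\cite{IS}.

\begin{lemma}\label{lem:extend}
Let $H$ be a subdigraph of $D$ containing $s$ and $t$, and let $\lambda$ be a time-function of $H$. There is a time-function $\lambda'$ of $D$ such that $(D,\lambda')$ and $(H,\lambda)$ have the same temporal $s,t$-paths with at least two arcs.
\end{lemma}

\begin{proof}
Let $\tau\ge1$ be an upper bound on $\lambda$, and put $\lambda'=\lambda+1$ on $E(H)$. Give any other arc time~1 if it enters $t$, and time $\tau+2$ otherwise. In a temporal $s,t$-path with at least two arcs, the first arc does not enter $t$, so no arc has time~1. The last arc therefore belongs to $H$, so no arc has time $\tau+2$. Thus the path lies in $H$, where the order of the times has not changed.
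\end{proof}

Lemmas~\ref{lem:bad} and~\ref{lem:extend} show that a digraph containing an obstruction is not Mengerian. We close the section by checking that the list has no redundant member.

\begin{proposition}\label{prop:minimal}
The only obstruction contained in $\Wkl{k,\ell}$ is $\Wkl{k,\ell}$ itself, and it is not a subdivision of any other member of the family.
\end{proposition}

\begin{proof}
Let $H\subseteq\Wkl{k,\ell}$ be an obstruction whose subdivided chain goes from $a$ to $b$. In $H$, the vertex $a$ has out-degree two and two distinct in-neighbors, so $a=w_0$. Likewise $b=w_\ell$. Thus $H$ contains the whole chain and the arcs $sw_0$ and $w_\ell t$, and so its terminals are $s,t$.

After deleting the terminals and the arcs of the chain from $H$, there remains an undirected path from $b$ to $a$, or a cycle through $a$ if $a=b$. The only candidate is $(w_\ell,x_1,y_1,\dots,x_k,y_k,w_0)$. Since $H$ has only one source and one sink, it also contains all arcs $sy_i$ and $x_it$. Hence $H=\Wkl{k,\ell}$.

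Finally, $\Wkl{k,\ell}$ has no vertex of in-degree and out-degree one, so it is not a proper subdivision of any digraph. Its source has out-degree $k+1$ and it has $\ell$ parallel pairs, so it determines $k$ and $\ell$.
\end{proof}

\section{Proof of sufficiency of Theorem~\ref{thm:main}}\label{sec:suf}

Throughout this section, $D$ is acyclic, $s,t$ are its terminals, and $T$ is a transition system. Proposition~\ref{prop:berman} gives a min-max relation when each arc may be used once. We first show that the relation survives if certain vertices may also be used only once. We then show that, if there is no obstruction, restricting such vertices is enough to make the paths internally disjoint.

An inner vertex $z$ is \emph{separating} if no component of $D-\{s,t,z\}$ contains both an in-neighbor and an out-neighbor of $z$. Let $Z$ be a set of inner vertices. A \emph{$Z$-packing} is a set of compatible $s,t$-paths no two of which share an arc or a vertex of $Z$. A \emph{$Z$-cut} is a subset of $E(D)\cup Z$ meeting every compatible $s,t$-path. Clearly no $Z$-packing is larger than a $Z$-cut.

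\begin{lemma}\label{lem:Z}
If every vertex of $Z$ is separating, then the maximum size of a $Z$-packing equals the minimum size of a $Z$-cut.
\end{lemma}

\begin{proof}
We use induction on $|Z|$. The case $Z=\emptyset$ is Proposition~\ref{prop:berman}, so fix $z\in Z$. Let $U_1$ be the union of the components of $D-\{s,t,z\}$ that contain an in-neighbor of $z$, and let $U_2$ be the union of the other components. No arc joins $U_1$ and $U_2$. The in-neighbors of $z$ lie in $U_1\cup\{s\}$, and its out-neighbors lie in $U_2\cup\{t\}$. Put $Z_i=Z\cap U_i$.

For a set $F$ of arcs entering $z$, let $D_1(F)$ consist of $D[U_1\cup\{s,t\}]$, the vertex $z$, the arcs of $F$, and a new arc $g$ from $z$ to $t$. It inherits the transitions of $T$, and we also allow $(e,g)$ for every $e\in F$. This digraph is acyclic. The vertices of $Z_1$ are separating in it, since $D_1(F)-\{s,t\}$ is a subdigraph of $D-\{s,t\}$. By induction, its maximum $Z_1$-packings and minimum $Z_1$-cuts have a common size $\mu(F)$.

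Put $\mu_1=\mu(\emptyset)$. At most one path of a packing passes through $z$, since such a path uses $g$. Hence $\mu_1\le\mu(F)\le\mu_1+1$. Call an arc $e$ entering $z$ \emph{free} if $\mu(\{e\})=\mu_1+1$, and let $F_0$ be the set of arcs entering $z$ that are not free. A packing of size $\mu_1+1$ in $D_1(F_0)$ would use exactly one arc of $F_0$, and that arc would be free. So $D_1(F_0)$ has a $Z_1$-cut $S_1$ of size $\mu_1$. This cut needs a different element for each path of a maximum packing of $D_1(\emptyset)$. None of those paths uses $g$, so $g\notin S_1$.

Next, let $D_2$ consist of $D[U_2\cup\{s,t\}]$, the vertex $z$, the arcs of $D$ leaving $z$, and a new arc $h$ from $s$ to $z$. It inherits the transitions of $T$, and we allow $(h,f)$ exactly when $(e,f)\in T$ for some free arc $e$. Induction applies as before, giving a $Z_2$-packing $\mathcal P$ and a $Z_2$-cut $S_2$ of $D_2$ of the same size $\mu_2$.

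We now build a $Z$-packing of $D$ of size $\mu_1+\mu_2$. If no path of $\mathcal P$ uses $h$, add to $\mathcal P$ a maximum packing of $D_1(\emptyset)$. Otherwise, one path of $\mathcal P$ starts with $h$ followed by some arc $f$. Choose a free arc $e$ with $(e,f)\in T$, and a packing of size $\mu_1+1$ in $D_1(\{e\})$. One of its paths ends with $e,g$. Remove $g$ and $h$, join these two paths at $z$, and keep all other paths of both packings. In either case we obtain the required $Z$-packing.

Finally, let $S$ be obtained from $S_1\cup S_2$ by replacing $h$ with $z$ if $h\in S_2$. Then $S\subseteq E(D)\cup Z$ and $|S|\le\mu_1+\mu_2$. Let $P$ be a compatible $s,t$-path of $D$.
\begin{itemize}
\item If $P$ avoids $z$, then it lies in $D_1(F_0)$ or in $D_2$, so it meets $S$.
\item If $P$ enters $z$ by an arc of $F_0$, then its part up to $z$, followed by $g$, is compatible in $D_1(F_0)$. As $g\notin S_1$, the path $P$ meets $S_1$.
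\item If $P$ enters $z$ by a free arc, then $h$ followed by the rest of $P$ is compatible in $D_2$. This path meets $S_2$, so $P$ meets $S$.
\end{itemize}
Thus $S$ is a $Z$-cut.
\end{proof}

We now choose the set $Z$. If $D$ has no $s,t$-path, there is nothing to prove. So we delete all vertices that lie on no $s,t$-path, and assume from now on that $s$ reaches every vertex and every vertex reaches $t$.

For an inner vertex $v$, let $\Pi(v)$ be the set of all $s,t$-paths through $v$, compatible or not. For each inclusion-wise maximal set $\Pi$ of this form, we call $C=\{v:\Pi(v)=\Pi\}$ a \emph{bottleneck}, and write $\Pi(C)=\Pi$. By maximality, every inner vertex lying on all paths of $\Pi(C)$ belongs to $C$. A bottleneck $C$ is a \emph{hub} if no arc lies on all paths of $\Pi(C)$. Since $D$ is acyclic, all paths of $\Pi(C)$ visit $C$ in the same order. The first vertex is the \emph{entry} of $C$, and the last is its \emph{exit}.

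\begin{lemma}\label{lem:hubs}
If the entry of every hub is separating, then $p_T(s,t)=c_T(s,t)$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of entries of hubs. Two $s,t$-paths with a common inner vertex both belong to $\Pi(C)$ for some bottleneck $C$. They share a vertex of $Z$ if $C$ is a hub, and an arc otherwise. Hence the paths of a $Z$-packing are internally disjoint, and there are at most $p_T(s,t)$ of them. Every $Z$-cut has size at least $c_T(s,t)$, since each of its arcs can be replaced with an inner end. Lemma~\ref{lem:Z} now gives $c_T(s,t)\le p_T(s,t)$.
\end{proof}

It remains to find an obstruction around a hub whose entry is not separating. Fix a hub $C$ with entry $a$ and exit $b$, possibly $a=b$. Define:
\begin{itemize}
\item $A$, the set of inner vertices other than $a$ that reach $a$;
\item $M$, the set of vertices lying on $a,b$-paths;
\item $B$, the set of inner vertices other than $b$ that are reached from $b$.
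\end{itemize}
These sets are pairwise disjoint because $D$ is acyclic. The next lemma shows that $M$ contains a chain and behaves, seen from outside, like a single vertex.

\begin{lemma}\label{lem:chain}
The following hold.
\begin{enumerate}
\item\label{it:chain} $D[M]$ contains a subdivision of a chain from $a$ to $b$.
\item\label{it:module} Every inner vertex reached from $a$ lies in $M\cup B$, and every inner vertex that reaches $b$ lies in $A\cup M$. Every arc entering $M$ has head $a$, and every arc leaving $M$ has tail $b$.
\item\label{it:fork} For every $y\in A$, there are two internally disjoint $s,a$-paths $R,R'$, an internal vertex $y'$ of $R$, and a $y',y$-path meeting $R\cup R'$ only in $y'$. The symmetric statement holds for every $x\in B$, with two $b,t$-paths and a path starting at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The paths of $\Pi(C)$ are exactly the concatenations of an $s,a$-path, an $a,b$-path and a $b,t$-path. Reversing all arcs exchanges $s,a,A$ with $t,b,B$, so we prove only one of each pair of symmetric statements.

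For Item~\ref{it:chain}, we may assume $a\ne b$. Since $C$ is a hub, no arc lies on all $a,b$-paths, so there are two arc disjoint ones by Menger's Theorem. They visit their common vertices in the same order, so their union is a subdivided chain.

For Item~\ref{it:module}, suppose that $a$ reaches an inner vertex $v$. An $s,t$-path through $a$ and $v$ also contains $b$, so $v\in M\cup B$. Next, let $uv$ be an arc with $v\in M\setminus\{a\}$. Some $s,t$-path uses $uv$ and then visits $b$. This path contains $a$, necessarily before $v$. Hence $u\in M$.

For Item~\ref{it:fork}, no arc lies on all $s,a$-paths. Neither does an internal vertex, since it would belong to $C$ and precede $a$. Menger's Theorem, applied after subdividing every arc, gives $s,a$-paths $R,R'$ with no common arc or internal vertex. Take an $s,y$-path and let $y'$ be its last vertex on $R\cup R'$. Note that $y'\ne a$. If $y'\ne s$, we are done after possibly exchanging $R$ and $R'$. Otherwise, continue from $y$ towards $a$ until the first vertex $v$ of $R\cup R'$, say $v\in V(R)$. Replace the part of $R$ up to $v$ with the $s,v$-path just found. The new $R$ contains $y$ and is still internally disjoint from $R'$, so we can take $y'=y$.
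\end{proof}

\begin{lemma}\label{lem:fence}
If $a$ is not separating, then $D$ contains an obstruction with terminals $s,t$.
\end{lemma}

\begin{proof}
Let $D'=D-(M\cup\{s,t\})$, and write $u\leadsto v$ if $u$ reaches $v$ in $D'$. By hypothesis, $D-\{s,t,a\}$ has an undirected path from an in-neighbor of $a$, which lies in $A$, to an out-neighbor of $a$, which lies in $M\cup B$. By Lemma~\ref{lem:chain}(\ref{it:module}), the neighbors of $M\setminus\{a\}$ outside $M$ belong to $B\cup\{t\}$. So this path meets $B$ before it can meet $M$. Thus $D'$ has an undirected path between $A$ and $B$.

A \emph{fence of order $k$} consists of vertices $x_1,y_1,\dots,x_k,y_k$ of $D'$ with $x_1\in B$ and $y_k\in A$, together with the following paths in $D'$: a $y_i,x_i$-path $P_i$ for each $i\le k$, and a $y_i,x_{i+1}$-path $Q_i$ for each $i<k$. For now, vertices may coincide and paths may intersect. Cutting the undirected path above into directed pieces, and adding one-vertex paths where needed, gives a fence. Choose a fence of minimum order and, subject to this, of minimum total length. It has the following properties.
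\begin{enumerate}
\item[(F1)] There is no vertex $v$ with $v\leadsto x_i$ and $v\leadsto x_j$, where $j\ge i+2$.
\item[(F2)] There is no vertex $v\in A$ with $v\leadsto x_j$, where $j<k$.
\item[(F3)] If $y_i\leadsto x_j$, then $j\in\{i,i+1\}$.
\end{enumerate}
Indeed, a vertex violating (F1) could replace the part of the fence between $x_i$ and $x_j$. One violating (F2) could replace the part after $x_j$. Either change lowers the order. For (F3), the case $j\ge i+2$ contradicts (F1) because $y_i\leadsto x_i$. The case $j<i<k$ contradicts (F1) because $y_i\leadsto x_{i+1}$, and the case $j<i=k$ contradicts (F2).

Reversing all arcs turns the fence into a minimum fence of the reversed digraph, with the roles of $x_i$ and $y_{k+1-i}$ exchanged. We use this symmetry in the three claims below.

\begin{claim}\label{cl:AB}
The path $P_k$ meets $A$ only in $y_k$, and no other path of the fence meets $A$. The path $P_1$ meets $B$ only in $x_1$, and no other path of the fence meets $B$.
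\end{claim}

\begin{proof}
Another vertex of $A$ on $P_k$ could replace $y_k$ and shorten the fence. Every other path starts at some $y_i$ with $i<k$. If it met $A$, then $y_i$ would lie in $A$, contrary to (F2). The second statement is symmetric.
\end{proof}

\begin{claim}\label{cl:paths}
The paths of the fence are pairwise disjoint, except that $P_i$ and $Q_i$ share exactly $y_i$, and $Q_i$ and $P_{i+1}$ share exactly $x_{i+1}$.
\end{claim}

\begin{proof}
Suppose that two paths of the fence, from $y_i$ to $x_j$ and from $y_{i'}$ to $x_{j'}$, share a vertex $v$. By (F3), both $j$ and $j'$ lie in $\{i,i+1\}\cap\{i',i'+1\}$, so $i=i'$ or $j=j'$. In the first case the paths are $P_i$ and $Q_i$. Then $v=y_i$, since otherwise replacing $y_i$ with $v$ would shorten the fence. The second case is symmetric.
\end{proof}

For each $i<k$, choose an $s,y_i$-path $Y_i$ in $D$. For each $j>1$, choose an $x_j,t$-path $X_j$ in $D$. We call these paths \emph{spokes}.

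\begin{claim}\label{cl:spokes}
The spokes avoid $A\cup M\cup B$, and no two of them share an inner vertex. Moreover, $Y_i$ meets the fence only in $y_i$, and $X_j$ meets it only in $x_j$.
\end{claim}

\begin{proof}
Let $i<k$. The vertex $x_{i+1}$ lies on $Q_i$, so it is outside $M\cup B$ by Claim~\ref{cl:AB}. By Lemma~\ref{lem:chain}(\ref{it:module}), it is not reached from $a$. Every vertex of $Y_i$ reaches $x_{i+1}$, so $Y_i$ avoids $M\cup B$. Therefore $Y_i-s$ lies in $D'$, and each of its vertices $v$ satisfies
\[
v\leadsto x_i\qquad\text{and}\qquad v\leadsto x_{i+1}.
\]
By (F2), the path $Y_i$ avoids $A$. By (F1), it shares no inner vertex with $Y_{i'}$ for $i'\ne i$.

Suppose that $y_h\leadsto v$ for some vertex $v$ of $Y_i-s$. Then (F3) forces $h=i$, and acyclicity forces $v=y_i$. In particular, $Y_i$ meets the fence only in $y_i$.

The corresponding statements for the paths $X_j$ follow by symmetry. Finally, each inner vertex $v$ on $X_j$ satisfies both $y_{j-1}\leadsto v$ and $y_j\leadsto v$. By the previous paragraph, it lies on no $Y_i$.
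\end{proof}

Every path of the fence has at least one arc. For $Q_i$, and for $P_i$ with $1<i<k$, the reason is that the two ends lie on different spokes. For $P_k$, we have $y_k\in A$ and $x_k\notin A$, because $x_k\in B$ if $k=1$, and $x_k$ lies on $Q_{k-1}$ otherwise. The case of $P_1$ is symmetric. By the three claims, the fence and the spokes therefore form a subdivision of the digraph with arcs $y_ix_i$, $y_ix_{i+1}$, $sy_i$ for $i<k$, and $x_jt$ for $j>1$. This subdivision meets $A\cup M\cup B$ only in $y_k$ and $x_1$.

Apply Lemma~\ref{lem:chain}(\ref{it:fork}) to $y=y_k$, and extend $P_k$ backwards to start at $y'$. Let $y'$ take the role of $y_k$, and let $a$ take the role of $w_0$. The two parts of $R$ represent the arcs $sy_k$ and $y_kw_0$, and $R'$ represents $sw_0$. All vertices added in this step lie in $A\cup\{s,a\}$. In the same way, starting from $x=x_1$ and using only vertices of $B\cup\{b,t\}$, we represent the arcs $w_\ell x_1$, $x_1t$ and $w_\ell t$, with $b$ in the role of $w_\ell$. Adding the subdivided chain in $D[M]$ from Lemma~\ref{lem:chain}(\ref{it:chain}) completes a subdivision of $\Wkl{k,\ell}$, where $\ell$ is the number of parallel pairs of that chain.
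\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans} and of sufficiency of Theorem~\ref{thm:main}]
Suppose that $D$ contains no obstruction with terminals $s,t$. By Lemma~\ref{lem:fence}, the entry of every hub is separating. Lemma~\ref{lem:hubs} then gives $p_T(s,t)=c_T(s,t)$ for every $T$. If $D$ contains no obstruction at all, apply this to every pair $s,t$ and every $T=T_\lambda$.
\end{proof}

\section{Mengerian Digraphs Recognition}\label{sec:recog}

Although the list of obstructions is infinite, the condition of Lemma~\ref{lem:hubs} can be tested directly.

\begin{lemma}\label{lem:alg}
Acyclic Mengerian digraphs can be recognized in time $O(mn^3)$.
\end{lemma}

\begin{proof}
We may assume that there are no isolated vertices, so $n\le2m$. For each ordered pair $s,t$, discard the arcs from $s$ to $t$ and then the vertices on no $s,t$-path. Test whether the entry of every hub is separating. If all tests succeed, then $D$ is Mengerian by Lemma~\ref{lem:hubs}. If one fails, then $D$ contains an obstruction by Lemma~\ref{lem:fence}, so it is not Mengerian.

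Each pair takes time $O(mn)$. For distinct inner vertices $u,v$, we have $\Pi(v)\not\subseteq\Pi(u)$ exactly when, in $D-u$, the vertex $s$ reaches $v$ and $v$ reaches $t$. So two searches for each $u$ give all inclusions. The bottlenecks and their entries are then found in time $O(n^2)$ from a topological order. A bottleneck with entry $a$ is a hub exactly when there are two arc disjoint $s,a$-paths and two arc disjoint $a,t$-paths. This is checked by augmenting paths in time $O(m)$. Computing the components of $D-\{s,t,a\}$ decides in time $O(m)$ whether $a$ is separating.
\end{proof}

We turn to general digraphs. A time-function with $p(s,t)<c(s,t)$ is not obviously a useful certificate, since these parameters are hard to compute. We use a fractional parameter instead. Let $p^*(s,t)$ be the maximum total weight of a non-negative weighting of the temporal $s,t$-paths in which the paths through each inner vertex have total weight at most one. Clearly $p\le p^*\le c$.

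The value $p^*$ can be computed in polynomial time by linear programming. It is the maximum value of a flow from $X$ to $Y$ in the digraph $L$ of Proposition~\ref{prop:berman}, where for each inner vertex $v$ the arcs of $D$ entering $v$ carry at most one unit in total. Indeed, every weighting gives such a flow. Conversely, such a flow decomposes into cycles, which we discard, and temporal $s,t$-walks, each of which contains a temporal $s,t$-path.

The averaging step in the next proof is a standard device from the theory of normal hypergraphs; see Lov\'asz~\cite{L72}.

\begin{lemma}\label{lem:frac}
A digraph $D$ is Mengerian if and only if $p^*(s,t)$ is an integer for every time-function and all distinct vertices $s,t$.
\end{lemma}

\begin{proof}
If $p=c$, then $p^*$ is an integer. Conversely, suppose that $p<c$ for some $\lambda,s,t$. Keeping these fixed, write $p(H)$, $p^*(H)$ and $c(H)$ for the parameters of a spanning subdigraph $H$. Choose $H$ with $p(H)<c(H)$ and with as few arcs as possible, and put $k=p(H)$. By minimality, every arc $e$ of $H$ has an inner end and satisfies
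\[
c(H-e)=p(H-e)\le k.
\]
Adding an inner end of $e$ to a cut of $H-e$ gives a cut of $H$, so $c(H)=k+1$.

Let $Q$ be a temporal $s,t$-path of $H$, with $q$ inner vertices. For each such vertex $v$, deleting the arcs at $v$ leaves a proper subdigraph whose cuts have size at least $k$. By minimality, there are $k$ internally disjoint temporal paths avoiding $v$. Give weight $1/q$ to $Q$ and to each path in each of these $q$ families, adding the weights of repeated paths. Every inner vertex receives weight at most one. Hence $p^*(H)\ge k+1/q$.

Suppose that $p^*(H)=k+1$, and take an optimal weighting. Since $p^*(H-e)\le k$, every arc $e$ carries weight at least one. So every inner vertex has in-degree and out-degree at most one. Distinct $s,t$-paths of $H$ are then internally disjoint, which gives $p(H)=c(H)$, a contradiction.

Thus $k<p^*(H)<k+1$. By Lemma~\ref{lem:extend}, some time-function of $D$ has the same value of $p^*$.
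\end{proof}

For hardness we use the theorem of Fortune, Hopcroft and Wyllie~\cite{FHW} that the following problem is NP-complete. Given a simple digraph $G$ and distinct vertices $s_1,t_1,s_2,t_2$, decide whether $G$ has a \emph{linkage}, that is, an $s_1,t_1$-path and an $s_2,t_2$-path that are vertex disjoint.

\begin{proof}[Proof of Theorem~\ref{thm:recog}]
The acyclic case is Lemma~\ref{lem:alg}. By Lemma~\ref{lem:frac}, a non-Mengerian digraph is certified by $\lambda,s,t$ such that $p^*(s,t)$ is not an integer. Only the order of the times matters, so they can be taken in $\{1,\dots,m\}$. Hence the problem is in coNP.

Now let $G,s_1,t_1,s_2,t_2$ be an instance of the linkage problem. Form $G'$ by replacing each vertex $v$ with an arc $v^-v^+$, and each arc $uv$ with $u^+v^-$. Let $D$ be obtained from $G'$ by adding vertices $s,t,w,x,y$ and the arcs
\[
sw,\quad wt,\quad yw,\quad wx,\quad yx,\qquad
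ss_1^-,\quad t_1^+y,\qquad xs_2^-,\quad t_2^+t.
\]
This digraph is simple, and $w$ is its only vertex with both in-degree and out-degree greater than one. We show that $D$ is non-Mengerian if and only if $G$ has a linkage.

A linkage gives disjoint paths from $s$ to $y$ and from $x$ to $t$ through $G'$. Together with the first five arcs above, they form a subdivision of $\Wkl{1,0}$. So $D$ is non-Mengerian by Lemmas~\ref{lem:bad} and~\ref{lem:extend}.

Conversely, suppose that $p(s',t')<c(s',t')$ for some time-function and some terminals $s',t'$. By Proposition~\ref{prop:berman}, there are $c(s',t')$ arc disjoint temporal $s',t'$-paths. Two of them, say $P$ and $P'$, share an internal vertex. Any such vertex has in-degree and out-degree at least two. Hence $w$ is their only common internal vertex, and together they use all four arcs at $w$. Since $s$ is a source and $t$ is a sink, it follows that $s'=s$ and $t'=t$.

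The only arcs leaving $G'$ are $t_1^+y$ and $t_2^+t$. The path that uses $yw$ therefore starts with $ss_1^-$ and stays in $G'$ until it uses $t_1^+y$. The path that uses $wx$ continues with $xs_2^-$. It cannot then visit $y$, because $y$ already occurs before $w$ on one of the two paths. So it stays in $G'$ until it uses $t_2^+t$.

We have found an $s_1^-,t_1^+$-path and an $s_2^-,t_2^+$-path in $G'$. Either they are separate portions of the same path, or one lies on $P$ and the other on $P'$. In both cases they are vertex disjoint, so they give a linkage in $G$.
\end{proof}

\end{document}
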